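\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\V}[1]{\boldsymbol{#1}}

\title{\bf Real-Time Dynamics at the End of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the real-time one-loop force between gravitons in the null-brane
matrix model, for any rank, any velocities and any size $L>0$ of the neck. The
infrared divergence of the known effective potential is absent, so we can study
the singular limit. At $L=0$ the force on gravitons at rest grows only as
$1/|t|$ before the crunch. For $L>0$ the flat directions are not restored after
the bounce. We find the momentum transfer in closed form. As $L\to0$ it becomes
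a universal focusing impulse of strength $\log^2L$, with a range that grows as
$1/L$. Assuming the usual infrared limit of matrix string theory, we also find
the excitation spectrum of long strings and show that it has a finite large $N$
limit.
\end{abstract}

\section{Introduction}

A theory of cosmological singularities should tell us what happens to matter
that falls into one. For certain light-like singularities, matrix
theory~\cite{BFSS} turns this into an initial value problem in a
time-dependent gauge theory~\cite{CSV,CE}. Our aim is to solve that problem, at
leading order, for the null-brane.

The null-brane~\cite{FS} is flat space divided by a null boost combined with a
translation. At light-cone time $t$, the transverse coordinates are identified
under shifts by $2\pi\V a(t)$, where
\begin{equation}\label{a}
\V a(t)=vt\,\V e_x+L\,\V e_z .
\end{equation}
The circle contracts to radius $L$ and expands again. At $L=0$ there is a big
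crunch. Horowitz and Polchinski argued from general relativity that one
particle then causes collapse at arbitrarily large distances~\cite{HP}.

Robbins and Sethi constructed the matrix model for this background~\cite{RS}.
Martinec, Robbins and Sethi~\cite{MRS} supplied its fermion couplings and
computed particle production and a one-loop potential for gauge groups $U(1)$
and $U(2)$. (The analogous potential for the matrix big bang is
in~\cite{CRS}.) To our knowledge, theirs is still the most complete quantum
treatment of the model. The potential is attractive, deepens as $L$ decreases
and turns off at early and late times. It suggests that gravitons do not escape
from a gluon phase as $L\to0$.

Three things stand in the way of that conclusion. First, the potential has an
infrared divergence, interpreted in~\cite{MRS} as a breakdown of perturbation
theory. For the $n$th image of a graviton at rest at transverse distance $y$,
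it occurs when $y^2+n^2L^2<|n|v$. This happens for every $y$ once $L$ is small
enough. Second, the potential comes from an in-out determinant. When particles
are produced, this does not give the force on expectation values. Third, it was
left open whether excitations that thread of order $N$ branes behave well at
large $N$.

We will remove the first two obstacles by computing the in-in force. The
contribution of each image is given at all times by~\eqref{force}, and before
closest approach by the convergent integral~\eqref{forceint}. It is finite
across the apparent infrared threshold. The momentum it transfers is given in
closed form by~\eqref{impulse}.

Summing over images then shows what happens near the singularity. The force on
gravitons at rest stays finite at $L=0$ for all $t<0$, and grows as $1/|t|$
where the adiabatic estimate gives $|t|^{-5}$. After a bounce it falls as $1/t$
rather than $t^{-9}$. As $L\to0$, every graviton receives a transverse kick
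toward the center of mass,
\begin{equation}\label{kickintro}
\delta\dot y^i_j\simeq-\frac{16gN}{v}\,
\log^2\!\Big(\frac{v}{\pi L^2}\Big)\,(y^i_j-\bar y^i),
\end{equation}
where $g$ is the loop counting parameter. The coefficient is independent of the
positions and velocities. We answer the third question at strong coupling,
where we must assume the standard infrared limit of matrix string theory.

Several ingredients are known. The pair production probability for moving
branes was found in~\cite{Bachas} and applied to the null-brane in~\cite{MRS}.
That the produced strings trap the branes was explained in~\cite{DKPS,Kofman,MM}.
Bachas and Hull argued that a related open string effect could modify null
singularities~\cite{BH}. Our mode equations are those of charged fields in a
constant electric field, solved for vector bosons in~\cite{Nikishov}. In that
setting, in-in and in-out propagators are known to require different proper
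time contours~\cite{GG}. What we add is the complete force and impulse,
including both virtual and produced strings, and their consequences for the
singularity.

\section{The Matrix Action}

\subsection{Parameters and backgrounds}

We set $\ell_s=1$. In the notation of~\cite{MRS}, $t=\tau$, $v=\lambda/\sqrt2$
and $g=g_s/4\pi$. It is convenient to write the $U(N)$ theory in terms of nine
matrices $X^I(t,\sigma)$, with $\sigma\sim\sigma+2\pi$, and the combinations
\begin{equation}
\mathcal X^I=X^I+ia^I\partial_\sigma,\qquad \Pi^I=\dot X^I-i[A_0,\mathcal X^I].
\end{equation}
The action is
\begin{equation}\label{action}
S=\frac1g\int\frac{dt\,d\sigma}{2\pi}\Tr\Big(\tfrac12\Pi^2
+\dot a^IX^I\partial_\sigma A_0+\tfrac14[\mathcal X^I,\mathcal X^J]^2
+\tfrac i2\theta^TD_0\theta-\tfrac12\theta^T\gamma^I[\mathcal X^I,\theta]\Big),
\end{equation}
where the $\gamma^I$ are real symmetric $16\times16$ gamma matrices.

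To recover the form in~\cite{MRS}, put $X^z=LA_1$ and $X^x=x+vtA_1$, and call
the other seven matrices $x^i$. Then $\Pi^z=LF_{01}$ and
$\Pi^x=D_0x+vtF_{01}+vA_1$. Using $D_0A_1=F_{01}+\partial_\sigma A_0$, we have
up to total derivatives
\begin{equation}
\Tr\big[(\Pi^x)^2+(\Pi^z)^2+2vX^x\partial_\sigma A_0\big]
=\Tr\big[(D_0x+vtF_{01})^2+L^2F_{01}^2-2vxF_{01}\big].
\end{equation}
The commutator and Yukawa terms agree on substitution. Below, ``transverse''
refers to the seven directions $x^i$.

We expand around $A_0=0$ and $\V X={\rm diag}(\V y_1(t),\dots,\V y_N(t))$,
which describes $N$ gravitons of unit light-cone momentum. On the $jk$ matrix
element with $\sigma$ dependence $e^{-in\sigma}$, the commutator with the
background $\mathcal X^I$ acts as multiplication by
\begin{equation}\label{r}
\V r=\V y_j-\V y_k+n\,\V a(t).
\end{equation}
This is the separation of graviton $j$ from an image of graviton $k$. The modes
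$(j,k,n)$ and $(k,j,-n)$ are complex conjugates.

\subsection{The physical fluctuations}

Let $\sqrt g\,\V W$, $\sqrt g\,A$ and $\sqrt g\,\psi$ be the amplitudes of
$\V X$, $A_0$ and $\theta$ in one such mode, and let $\rho=|\V r|$. For an
arbitrary trajectory $\V r(t)$, the quadratic Lagrangian is
\begin{equation}
\mathcal L=|\dot{\V W}+iA\V r|^2-i\dot{\V r}\cdot(A\bar{\V W}-\bar A\V W)
-\rho^2|\V W|^2+|\V r\cdot\V W|^2+i\psi^\dagger\dot\psi
-\psi^\dagger\V\gamma\cdot\V r\,\psi .
\end{equation}
A gauge transformation shifts $\V W$ along $\V r$. We impose
$\V r\cdot\V W=0$, as is done for the flat space model in~\cite{LY}. There are
then no propagating ghosts. Since $\V r\cdot\dot{\V W}=-\dot{\V r}\cdot\V W$,
the field $A$ is auxiliary, with $A=-2i\dot{\V r}\cdot\V W/\rho^2$. The bosonic
terms become
$|\dot{\V W}|^2-\rho^2|\V W|^2-4|\dot{\V r}\cdot\V W|^2/\rho^2$.

Suppose that $\V r$ moves in a plane, with angular velocity $\Omega$. Then
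$\V W$ has seven components $\chi$ normal to the plane and one component
$\varphi$ within it, and
\begin{equation}\label{Lphys}
\mathcal L=\sum_1^7\big(|\dot\chi|^2-\rho^2|\chi|^2\big)
+|\dot\varphi|^2-(\rho^2+3\Omega^2)|\varphi|^2
+i\psi^\dagger\dot\psi-\psi^\dagger\V\gamma\cdot\V r\,\psi .
\end{equation}
All the squared frequencies are positive.

We start each mode in its adiabatic ground state at $t\to-\infty$. The in-in
equation of motion~\cite{Jordan} for the diagonal elements is, to order $g$,
\begin{equation}\label{eom}
\ddot{\V y}_j=g\sum_{k\neq j}\sum_{n\in\mathbb Z}\V F_{jkn},\qquad
\V F=\Big\langle\frac{\partial\mathcal L}{\partial\V r}
-\frac{d}{dt}\frac{\partial\mathcal L}{\partial\dot{\V r}}\Big\rangle .
\end{equation}
The right side is evaluated on the classical trajectories. These are straight
lines, and $\V a$ is linear in $t$, so for each mode
\begin{equation}
\V r=\V b+\V u\,s,\qquad \V b\cdot\V u=0,\qquad \rho^2=b^2+u^2s^2,
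\qquad\Omega=bu/\rho^2 .
\end{equation}
Here $s$ is the time measured from closest approach. By symmetry $\V F$ lies in
the plane of $\V b$ and $\V u$, so~\eqref{Lphys} suffices to compute it. If
$u=0$ the bosons and fermions cancel, and we take $u>0$ from now on.

We assume that no two classical trajectories meet in the transverse space. This
is the generic case, and it keeps $b$ bounded away from zero for $j\ne k$.

\section{The Leading Quantum Corrections in Real Time}

\subsection{Solving for the modes}

Define
\begin{equation}
\mu=\frac{b^2}{2u},\qquad\nu=e^{-2\pi\mu},\qquad
\Phi=\frac{us^2}{2}+\mu\log(\sqrt{2u}\,|s|).
\end{equation}
The in-mode of $\chi$ solves $\ddot f+\rho^2f=0$ and is a parabolic cylinder
function,
\begin{equation}
f=(2u)^{-1/4}e^{-\pi\mu/4-i\pi/8}\,
D_{i\mu-1/2}\big(-e^{-i\pi/4}\sqrt{2u}\,s\big).
\end{equation}
The standard asymptotics~\cite{GR} give $\sqrt{2\rho}\,f\to e^{i\Phi}$ in the
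past and $\sqrt{2\rho}\,f\to\alpha e^{-i\Phi}+\beta e^{i\Phi}$ in the future,
with
\begin{equation}\label{bog}
\alpha=\frac{\sqrt{2\pi}\,e^{-\pi\mu/2}}{\Gamma(\frac12-i\mu)},\qquad
\beta=-ie^{-\pi\mu},\qquad|\alpha|^2=1+\nu .
\end{equation}

For $\varphi$, put $Z=b^2\dot f-u^2sf$. Differentiating gives
\begin{equation}
\ddot Z+\rho^2Z=-2u^2(\dot f+b^2sf),\qquad Z-s\dot Z=\rho^2(\dot f+b^2sf).
\end{equation}
Hence $\ddot Z+\rho^2Z+2u^2(Z-s\dot Z)/\rho^2=0$, which is the equation of
motion of $\varphi$ for $Z/\rho$. The normalized in-mode and its Bogolubov
coefficients are
\begin{equation}\label{phi}
f_\varphi=\frac{b^2\dot f-u^2sf}{(u-ib^2)\,\rho},\qquad
\alpha_\varphi=-\alpha\,\frac{1+2i\mu}{1-2i\mu},\qquad\beta_\varphi=-\beta .
\end{equation}

The fermions form eight Landau--Zener systems with Hamiltonian
$b\sigma_1+us\sigma_3$, each with one state $\zeta$ filled. Its upper component
is $e^{-\pi\mu/4}D_{-i\mu}(-e^{i\pi/4}\sqrt{2u}\,s)$. It evolves from
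$(e^{-i\Phi},0)$ to $(\beta_Fe^{-i\Phi},\alpha_Fe^{i\Phi})$, where
\begin{equation}\label{bogF}
\alpha_F=-\frac{e^{i\pi/4}\sqrt{2\pi\mu}\,e^{-\pi\mu/2}}{\Gamma(1+i\mu)},
\qquad\beta_F=e^{-\pi\mu},\qquad|\alpha_F|^2=1-\nu .
\end{equation}

Let $m$ be the total number of pairs produced. Each pair has energy $2\rho$.
The bosonic pair numbers are geometrically distributed with mean $\nu$, and
each fermionic system is excited with probability $\nu$. So
\begin{equation}\label{count}
\langle z^m\rangle=\Big(\frac{1-\nu(1-z)}{1+\nu(1-z)}\Big)^8,\qquad
\langle m\rangle={\rm Var}\,m=16\nu .
\end{equation}
At $z=0$ this is the vacuum persistence probability $\tanh^8\pi\mu$
of~\cite{Bachas,MRS}.

\subsection{Warm-up: the abelian case}\label{abelian}

For $N=1$ the action is quadratic, and the solution above is exact. The
independent modes have $n\ge1$, with $b=nL$, $u=nv$ and $\nu=q^n$, where
\begin{equation}
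q=e^{-\epsilon},\qquad\epsilon=\pi L^2/v .
\end{equation}
Each pair consists of a left-mover and a right-mover. The level
$\mathcal N=\sum_nn\,m_n$ therefore has
\begin{equation}\label{level}
\langle z^{\mathcal N}\rangle=\prod_{n\ge1}
\Big(\frac{1-q^n(1-z^n)}{1+q^n(1-z^n)}\Big)^8,\qquad
\langle\mathcal N\rangle=\frac{4}{\sinh^2(\epsilon/2)} .
\end{equation}
By Gauss's product formula, the probability that nothing is excited is
$\vartheta_4(q)^8$, with $\vartheta_4(q)=\sum_{p\in\mathbb Z}(-1)^pq^{p^2}$.

These results are smooth for all $L>0$. The abelian potential of~\cite{MRS},
however, diverges for $b^2<u$. In a free theory this cannot signal strong
coupling. It comes from the background Feynman gauge, in which two fields have
squared masses $\rho^2\pm2iu$. Continuing $u$ to imaginary values turns the
electric field into a magnetic field, and the lowest eigenvalue becomes
$b^2+|u|-2|u|$. This is the Nielsen--Olesen mode~\cite{NO}. In real time, all
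that remains of it is the factor $u-ib^2$ in~\eqref{phi}, which never vanishes.

\subsection{The force from one image}

We need the equal time expectation values $G=|f|^2$,
$G_\varphi=|f_\varphi|^2$ and $S_c=\zeta^\dagger\sigma_c\zeta$. For $s<0$ they
can all be written using
\begin{equation}\label{avdef}
\av h=\int_0^{\pi/2}\frac{d\xi}{\sqrt{2\pi u\sin2\xi}}\,
\exp\Big(-\frac{b^2}{u}\xi-us^2\tan\xi\Big)\,h(\xi).
\end{equation}
This is the Mehler kernel at imaginary proper time, integrated up to its first
caustic. For the functions $h$ below, which vanish at $\xi=0$, integration by
parts gives
\begin{equation}\label{ibp}
\av{h'-(\cot2\xi+b^2/u+us^2\sec^2\xi)\,h}=0 .
\end{equation}

With $h=\tan\xi$, this says that $\av1$ solves
$\dddot G+4\rho^2\dot G+4u^2sG=0$. The general real solution of that equation
is $c_1|f|^2+\re(c_2f^2)$. Since $2\rho\av1\to1$ as $s\to-\infty$, we conclude
that $G=\av1$. Similarly,
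\begin{equation}\label{bloch}
(S_1,S_2,S_3)=-2\av{(b\cos\xi,\ b\sin\xi,\ us\sec\xi)} .
\end{equation}
Indeed, the Bloch equations $\dot S_1=-2usS_2$ and $\dot S_2=2usS_1-2bS_3$
follow by differentiation, and $\dot S_3=2bS_2$ is~\eqref{ibp} with
$h=\sin\xi$. The limit $(0,0,1)$ at $s\to-\infty$ fixes the solution.

Now let $P=2\av{\sin^2\xi}$ and $Q=\av{\sin2\xi}$. Differentiation gives the
first line below. The second is~\eqref{ibp} with $h=\sin2\xi$ and
$h=\sin^2\xi$:
\begin{equation}\label{rel}
\begin{aligned}
\dot Q&=-2usP, &\dot P&=2\dot G+2usQ,\\
u(G-P)&=b^2Q-us\dot G,\qquad&\ddot G&=2uQ-2b^2P .
\end{aligned}
\end{equation}
Solving the second line for $P$, and comparing with~\eqref{phi} using
$|\dot f|^2=\frac12\ddot G+\rho^2G$, we find
\begin{equation}\label{P}
P=\frac{u^2G+u^2s\dot G-\frac12b^2\ddot G}{b^4+u^2},\qquad
G_\varphi=G-\frac{b^2P}{\rho^2}.
\end{equation}
Since $G$ is analytic in $s$, these formulas define $P$ and $Q$ at all times,
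and~\eqref{rel} continues to hold.

Each $\chi$ exerts a force $-2G\V r$. The fermions exert $-8\V S$, where
$\V S=S_1\V b/b+S_3\V u/u$. The force from $\varphi$ is fixed by conservation
of energy and angular momentum,
\begin{equation}
\V u\cdot\V F_\varphi=-\dot E_\varphi,\qquad
\V r\times\V F_\varphi=6\frac{d}{ds}(\Omega G_\varphi),\qquad
E_\varphi=\tfrac12\ddot G_\varphi+2\rho^2G_\varphi .
\end{equation}
The cross product is oriented so that $\V r\times\V u=bu$. The energy of one
$\chi$ is $E_\chi=\frac12\ddot G+2\rho^2G$.

To simplify $\V F_\varphi$, introduce
\begin{equation}
\V\Delta=\Big(\frac G{\rho^2}+\frac{u^2s^2P}{\rho^4}\Big)\V r
-\frac{2sP}{\rho^2}\,\V u .
\end{equation}
From~\eqref{rel} and~\eqref{P},
\begin{align}
\V u\cdot\V\Delta+\tfrac12(\dot G_\varphi-\dot G)
&=\frac{u^2s(G-P)-\frac12b^2\dot P}{\rho^2}=-\dot G,\\
6\Omega G_\varphi-\V r\times\dot{\V\Delta}+\V u\times\V\Delta
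&=\frac{4b}{\rho^2}\Big[u(G-P)+\tfrac12us\dot P\Big]=4bQ .
\end{align}
Differentiating the first identity gives
$E_\varphi-E_\chi+\V u\cdot\dot{\V\Delta}=-\ddot G-2b^2P=-2uQ$. So the vector
$\V F'=\V F_\varphi+2G\V r-\ddot{\V\Delta}$ satisfies
$\V u\cdot\V F'=2u\dot Q$ and $\V r\times\V F'=4b\dot Q$. Therefore
$\V F'=4P(\V b-s\V u)$, and the full force at any time is
\begin{equation}\label{force}
\boxed{\ \V F=\hat{\V F}+\ddot{\V\Delta},\qquad
\hat{\V F}=-16\,G\,\V r+4P\,(\V b-s\V u)-8\V S .\ }
\end{equation}

Before closest approach we can insert the integral representations. The terms
combine to give
\begin{equation}\label{forceint}
\boxed{\ \hat{\V F}=-32\,\av{\sin^4(\xi/2)\,
\big[\V b-(1+2\sec\xi)\,s\V u\big]},\qquad s<0 .\ }
\end{equation}
This converges for all $b$ and $u$.

The term $\ddot{\V\Delta}$ is removed by using the coordinates
$\hat{\V y}_j=\V y_j-g\sum_{k,n}\V\Delta_{jkn}$. For $s<0$ and $\rho^2\gg u$,
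we have $\V\Delta\simeq\V r/2\rho^3$ and
$\av{\xi^4}\simeq105u^4/32\rho^9$. Then
\begin{equation}\label{adiab}
\hat{\V F}\simeq-\frac{105\,u^4}{16\,\rho^9}(\V b-3s\V u).
\end{equation}
This is the Euler--Lagrange force of the familiar interaction
$15u^4/16\rho^7$~\cite{DKPS,BB}. So $\hat{\V F}$ reduces to the result
of~\cite{MRS} in the adiabatic regime, and $\hat{\V y}_j$ are the coordinates
used there.

After closest approach we work with $\V F$ itself and use the relation
$f(s)=\alpha\bar f(-s)+\beta f(-s)$, together with its analogs for $f_\varphi$
and $\zeta$. Apart from oscillating terms, $G$ and $G_\varphi$ approach
$(1+2\nu)/2\rho$, and $\V S$ approaches $-(1-2\nu)\V r/\rho$. Thus
\begin{equation}\label{late}
\V F\simeq-32\,\nu\,\V r/\rho+\text{oscillating terms},\qquad s\to+\infty .
\end{equation}
This is the tension of the produced strings. The oscillating terms are bounded
and have phase $\pm2\Phi$, so their time integrals converge.

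\subsection{The momentum transfer}

Let $\V I(T)=\int_{-\infty}^T\V F\,ds$, for large $T$. The total energy of the
fluctuations rises from zero to $32\nu\rho+o(1)$. The component of $\V I$ along
$\V u$ is therefore $-32\nu T+o(1)$.

For the component along $\V b$, we integrate each field's contribution from
$-T$ to $T$. The omitted part of the total vanishes as $T\to\infty$, and so
does $\langle\partial\mathcal L/\partial\dot{\V r}\rangle$ at the endpoints.
What remains is $\langle\partial_b\mathcal L\rangle$. For a boson of frequency
$\omega$ and for a fermion, the mode equations make this a total derivative:
\begin{equation}
-\partial_b\omega^2\,|f|^2=\frac d{ds}\big(\bar f\,\partial_b\dot f
-\dot{\bar f}\,\partial_bf\big),\qquad
-S_1=-i\frac d{ds}\big(\zeta^\dagger\partial_b\zeta\big).
\end{equation}
We insert the asymptotic forms. The interference terms cancel, and $\beta$ and
$\beta_F$ have phases independent of $b$. The two integrals are
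\begin{equation}
(1+\nu)\,\partial_b(\arg\alpha-2\Phi),\qquad
(1-\nu)\,\partial_b(\arg\alpha_F+2\Phi),
\end{equation}
with $2\partial_b\Phi=(b/u)\log(2uT^2)$.

Adding seven copies of $\chi$, one of $\varphi$ and eight fermionic systems,
and using \eqref{bog}, \eqref{phi} and~\eqref{bogF}, we obtain
\begin{equation}\label{impulse}
\boxed{\ \V I(T)=-32\nu T\,\frac{\V u}{u}
-\frac{\V b}{u}\Big[16\nu\log(2uT^2)+\Psi(\mu)\Big]+o(1).\ }
\end{equation}
In terms of the digamma function $\psi_0$,
\begin{equation}
\Psi(\mu)=8(1-\nu)\re\psi_0(1+i\mu)-8(1+\nu)\re\psi_0(\tfrac12+i\mu)
-\frac{4(1+\nu)}{1+4\mu^2}.
\end{equation}

The function $\Psi$ is smooth on $\mu\ge0$, with
$\Psi(0)=16\gamma_E+32\log2-8$. At large $\mu$,
\begin{equation}
\Psi=\Big(\frac1{\mu^2}+\frac1{8\mu^4}\Big)
-\Big(\frac1{\mu^2}-\frac1{4\mu^4}\Big)+\dots=\frac{3}{8\mu^4}+\dots
\end{equation}
This gives an impulse $-6u^3/b^7$, which is exactly the time integral
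of~\eqref{adiab}. The agreement checks both calculations.

\subsection{The non-abelian theory}

Consider one pair of gravitons, with $\V y_j-\V y_k=\V y+\V wt$. The $n$th
image has $\V u_n=\V w+nv\V e_x$. Its closest approach is at
$t_n=-(\V y+nL\V e_z)\cdot\V u_n/u_n^2$. For large $|n|$, uniformly in
$L\le1$,
\begin{equation}\label{largen}
u_n=|n|v+O(1),\quad t_n=O(1/n),\quad b_n^i=y^i+O(1/n),\quad
2\pi\mu_n=\epsilon|n|+O(L+1/|n|).
\end{equation}

For $L>0$, distant images are adiabatic because $\mu_n$ grows linearly with
$|n|$. When $s<0$, Laplace's method applied to~\eqref{avdef} gives
$\V F=O(u^2/\rho^4)$. When $s>0$, the force is the mirror image of this, plus
terms suppressed by $e^{-\pi\mu_n}$. Both the force and the impulse of a
distant image are therefore $O(n^{-2})$. The sum in~\eqref{eom} converges for
every $L>0$ and can be integrated term by term. Together with~\eqref{force},
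it gives the one-loop equation of motion for any $N$.

\paragraph{Approaching the crunch.}
Take $\V w=0$ and $\V y$ transverse, the case plotted in~\cite{MRS}. Then $s=t$
for all images, and the $x$ and $z$ forces cancel between $\pm n$. For $t<0$,
\begin{equation}
\hat{\V F}_{\rm tot}=-64\,\V y\sum_{n\ge1}\int_0^{\pi/2}
\frac{d\xi\,\sin^4(\xi/2)}{\sqrt{2\pi nv\sin2\xi}}\,
\exp\Big(-\frac{y^2+n^2L^2}{nv}\,\xi-nvt^2\tan\xi\Big).
\end{equation}
Dropping the first term in the exponent and bounding the sum by an integral, we
use
\begin{equation}
\int_0^\infty\frac{dn\,e^{-nvt^2\tan\xi}}{\sqrt{2\pi nv\sin2\xi}}
=\frac1{2v|t|\sin\xi},\qquad
\int_0^{\pi/2}\frac{\sin^4(\xi/2)}{\sin\xi}\,d\xi=\frac{2\log2-1}{4}.
\end{equation}
For all $L\ge0$ and all $t<0$, it follows that
\begin{equation}\label{crunch}
|\hat{\V F}_{\rm tot}|\le8\,(2\log2-1)\,\frac{y}{v|t|}.
\end{equation}

At $L=0$ and $t\to0^-$, the sum becomes a Riemann sum in $nt^2$. By dominated
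convergence, the bound is then asymptotically saturated. The force is harmonic
and attractive. Summing~\eqref{adiab} instead would give $|t|^{-5}$.

At order $g$, the velocities $\dot{\hat{\V y}}_j$ thus diverge logarithmically,
while the positions $\hat{\V y}_j$ have finite limits. This statement concerns
the shifted coordinates. The shift measures the spread of the off-diagonal
elements, and it grows without bound at the singularity.

\paragraph{After the bounce.}
By~\eqref{late}, the transverse force at late times is, apart from
oscillations,
\begin{equation}\label{latesum}
F^i_{\rm tot}\simeq-32\,(y^i+w^it)\sum_n\frac{\nu_n}{\rho_n(t)} .
\end{equation}
It tends to a non-zero constant if $w^i\ne0$. For the gravitons at rest
considered above,
\begin{equation}\label{K0}
\V F_{\rm tot}\simeq-\frac{64\,\V y}{vt}\sum_{n\ge1}\frac1n\,
e^{-\pi(y^2/n+nL^2)/v}\ \longrightarrow\ -\frac{128\,\V y}{vt}\,K_0(\eta),
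\qquad\eta=\frac{2\pi yL}{v}.
\end{equation}
The last expression is the limit $L\to0$ at fixed $\eta$, in which the sum
becomes an integral. For every $L>0$, this force eventually dominates the
$t^{-9}$ force of the in-out potential. Its range is $v/2\pi L$.

The flat directions are restored only in the part of the wavefunction with no
strings between the two gravitons. Otherwise the transverse force is
$-2(y^i+w^it)\sum_nm_n/\rho_n$. All terms have the same sign, so the gravitons
cannot separate freely while the strings survive. By~\eqref{count}, the
probability $\mathcal P$ of having no strings is $\prod_n\tanh^8\pi\mu_n$. In
the limit used in~\eqref{K0},
\begin{equation}\label{escape}
-\log\mathcal P=16\sum_n\sum_{p\ \rm odd}\frac{\nu_n^p}{p}
\simeq\frac{32}{\epsilon}\sum_{p\ \rm odd}\frac{\eta K_1(p\eta)}{p}
\ \xrightarrow{\ \eta\to0\ }\ \frac{4\pi v}{L^2}.
\end{equation}
Free escape is exponentially unlikely throughout a region whose size grows as
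$1/L$.

\paragraph{The singular limit.}
Now allow arbitrary $\V y$ and $\V w$, and let $\ell=\log(1/\epsilon)$. We
sum~\eqref{impulse} over images with $T=t-t_n$, and expand the coefficients of
this late-time expression for small $L$. We need
\begin{equation}
\sum_{n\ge1}\frac{e^{-\epsilon n}}n=\ell+O(\epsilon),\qquad
\sum_{n\ge1}\frac{e^{-\epsilon n}\log n}n=\tfrac12\ell^2-\gamma_E\ell+O(1).
\end{equation}
The second sum follows from the pole at the origin of its Mellin transform.
Since $\Psi$ is smooth and decays, we also have
$\sum_{n\ge1}\Psi(\epsilon n/2\pi)/n=\Psi(0)\ell+O(1)$.

The error terms in~\eqref{largen} contribute at most a multiple of
$\sum_ne^{-\epsilon n}(L+1/n)\log n/n$, which is bounded as $L\to0$. Euler's
constant cancels, and the transverse impulse is
\begin{equation}\label{kick}
\boxed{\ I^i_{\rm tot}=-\frac{16}{v}\Big\{y^i\big[\ell^2+2\ell\log(8vt^2)
-\ell\big]+4\ell\,t\,w^i\Big\}+O(\ell^0).\ }
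\end{equation}

Summing over $k$ and using $\sum_k(\V y_j-\V y_k)=N(\V y_j-\bar{\V y})$
gives~\eqref{kickintro}. The neck acts as a converging lens. Its leading power
is the same for all gravitons, however far apart they are, and it diverges as
$L\to0$. This is a gauge theory counterpart of the collapse at arbitrary
distance found in~\cite{HP}.

\subsection{Long strings and the large $N$ limit}

A finite invariant mass at large $N$ requires $v\sim1/N$ and energies of order
$1/N$~\cite{MRS}. Production in the modes of section~\ref{abelian} is then
exponentially small. It is not small for excitations that thread of order $N$
branes, and these are the subject of the question raised in~\cite{MRS}.

We can treat them in the limit $g\to\infty$ at fixed $L$, $v$ and $t$. In this
subsection we assume the standard result of matrix string theory~\cite{MST}:
in this limit the $U(N)$ theory reduces to the $S_N$ orbifold of $N$ copies of
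the abelian theory. We take it to hold in the presence of the terms involving
$\dot{\V a}$, which are independent of $g$ for canonically normalized fields.

A cycle of length $k$ is then the abelian theory on a circle of length
$2\pi k$. It is a type IIA string in the background given in~\cite{RS}. String
excitation in other time-dependent plane waves was studied in~\cite{PRT}. The
modes have $\V r=(n/k)\V a$, so the distribution of levels is~\eqref{level}
with $\epsilon$ replaced by
\begin{equation}
\epsilon_k=\frac{\pi L^2}{kv\,\ell_s^2}=\frac{\pi L^2}{vp^+\ell_p^3}.
\end{equation}
We have restored units using $p^+=k/R$ and $\ell_s^2=\ell_p^3/R$, where $R$ is
the radius of the light-like circle. Only the boost invariant $vp^+$ appears.
The whole distribution is therefore independent of $N$ at fixed $vp^+$, and
all its moments are finite for $L>0$.

Returning to $\ell_s=1$, a string at level $\mathcal N$ has energy
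$2\mathcal N|\V a|/k$ after the bounce. From~\eqref{level},
$\langle\mathcal N\rangle\le16/\epsilon_k^2$. For every partition of $N$ into
cycles, the total excitation energy obeys
\begin{equation}\label{Ebound}
\langle E\rangle\le\sum_{\rm cycles}\frac{32\,k\,v^2|\V a|}{\pi^2L^4}
=\frac{32}{\pi^2}\,\frac{Nv^2}{L^4}\,|\V a| .
\end{equation}
At fixed $Nv$ this is of order $1/N$, as required. So the collective
excitations are well behaved at large $N$ in this regime.

An order of magnitude comparison with gravity supports this result. At the
neck, the string has $\alpha'=\ell_p^3/L$ and coupling
$g_A=(L/\ell_p)^{3/2}$. The black string of~\cite{HP} has radius
$r_0^6\sim\ell_p^9vp^+/L^2$. For $\epsilon_k\ll1$,
\begin{equation}
g_A^2\sqrt{\langle\mathcal N\rangle}\ \sim\ Lvp^+\ \sim\ (r_0^2/\alpha')^3 .
\end{equation}
The excited string reaches the correspondence point~\cite{HPcorr} just when the
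black string reaches the string scale.

\subsection{Final comments}

Equations~\eqref{force} to~\eqref{kick} are results at leading order in $g$,
and the limit $L\to0$ was taken within that order. We have not resummed the
loop expansion. Nor have we included annihilation of the produced strings,
which could in principle release the gravitons.

The calculation does indicate where higher orders become important. The
strings with $n>0$ and $n<0$ pull in opposite directions along $x$, and their
numbers fluctuate independently. By~\eqref{count}, the tension along $x$ has
variance
\begin{equation}
64\sum_n\nu_n(u_n^x/u_n)^2\simeq128/\epsilon .
\end{equation}
Over a time $v^{-1/2}$, this spreads the velocities by an amount of order
$g/L$. We therefore estimate that straight line trajectories require
$g\ll Lv$ at fixed $N$. Unlike the infrared threshold of~\cite{MRS}, this
condition can be met for any $L>0$ by taking the coupling small.

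Lastly, at weak coupling and small $L$ all $N^2$ matrix elements are excited.
Their energy is the right side of~\eqref{Ebound} with $N$ replaced by $N^2$.
This suggests that the limits $L\to0$ and $N\to\infty$ do not commute, with
gluons produced in one order and long strings in the other. Establishing this
would require both calculations at the same value of $g$.

\end{document}
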